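\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newtheorem*{mainthm}{Theorem \ref{T:Main}}
\newtheorem*{crit}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\mL}{\mathsf L}
\newcommand{\mR}{\mathsf R}
\newcommand{\mT}{\mathsf T}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\begin{document}
\title{Parageometric Index Realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The index list of a fully irreducible element of $Out(F_r)$ is the counterpart of the singularity data of a pseudo-Anosov map, and its sum is at least $1-r$. Handel and Mosher asked which lists occur for nongeometric outer automorphisms. The lists with sum greater than $1-r$ were realized by Pfaff in rank $3$ and by Coulbois and Lustig in every rank. We settle the remaining case: for each $r\geq 3$, every list with sum $1-r$ is realized by a parageometric outer automorphism. We also show that the index list of a parageometric outer automorphism constrains the index list of its inverse.
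\end{abstract}

\maketitle

\section{Introduction}

Let $F_r$ be the free group of rank $r$. This paper concerns the index list, a conjugacy invariant of the fully irreducible elements of $Out(F_r)$. We finish the determination of the values that it takes on nongeometric elements.

The model for the problem comes from surfaces. A $k$-pronged singularity of an invariant foliation of a pseudo-Anosov map has index $1-\frac k2$, and the indices add up to the Euler characteristic. Masur and Smillie \cite{ms93} showed that, apart from a few exceptions in low complexity, every list with the correct sum occurs.

An element $\phi\in Out(F_r)$ is \emph{fully irreducible} if no proper nontrivial free factor has a $\phi$-periodic conjugacy class. It is \emph{geometric} if it is induced by a homeomorphism of a compact surface, as is always the case in rank $2$. A nongeometric fully irreducible $\phi$ has an attracting $\mathbb R$-tree $T_+$ on which $F_r$ acts freely. The \emph{index list} of $\phi$ has one entry $1-\frac k2$ for each orbit of branch points of $T_+$, where $k$ is the valence. Its sum $i(\phi)$ satisfies
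\begin{equation}\label{E:Ineq}
0>i(\phi)\geq 1-r
\end{equation}
by \cite{gjll}. Equality holds exactly when $T_+$ is a geometric tree \cite{gl95}. In that case $\phi$ is called \emph{parageometric}, and otherwise it is called \emph{ageometric}. The following is Question 6 of Handel and Mosher \cite{hm11}.

\begin{qst}\label{Q:HM}
Which lists of negative multiples of $\frac12$ that satisfy \eqref{E:Ineq} are index lists of nongeometric fully irreducible elements of $Out(F_r)$?
\end{qst}

Pfaff \cite{p13} realized the six lists with sum greater than $1-r$ in rank $3$, and Coulbois and Lustig \cite{cl15b} realized all lists with sum greater than $1-r$ in every rank $r\geq3$. These results leave out the lists with sum $1-r$, and \cite{p13} asks about their realization by parageometrics. Particular cases were known. For example, J\"ager and Lustig \cite{jl08} realized the one-entry list $(1-r)$ in every rank. We realize all of them.

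\begin{thm}\label{T:Main}
Let $r\geq 3$. Every list of negative multiples of $\frac12$ with sum $1-r$ is the index list of a parageometric fully irreducible $\phi\in Out(F_r)$. Moreover, $\phi$ can be chosen to be represented by a positive automorphism.
\end{thm}

Together with \cite[Theorem 1.1]{cl15b}, this answers Question \ref{Q:HM}. In contrast with the surface case, there are no exceptional lists.

\begin{cor}
For $r\geq3$, every list of negative multiples of $\frac12$ that satisfies \eqref{E:Ineq} is the index list of a nongeometric fully irreducible element of $Out(F_r)$.
\end{cor}

One may next try to prescribe the lists of $\phi$ and $\phi^{-1}$ at the same time. Guirardel \cite{g05} and Handel and Mosher \cite{hm07} proved that the inverse of a parageometric is ageometric, so the two sums cannot both be $1-r$. We show that this is not the only obstruction.

\begin{thm}\label{T:Inverse}
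Let $\phi\in Out(F_r)$ be parageometric, with index list $(i_1,\dots,i_\ell)$. For each $j$ with $i_j\leq -1$, the index list of $\phi^{-1}$ has an entry that is at most $i_j+\frac12$, and these entries can be chosen at different places in the list. If $\phi$ has index list $(1-r)$, then $\phi^{-1}$ has index list $(\frac32-r)$.
\end{thm}

We do not determine exactly which pairs of lists occur.

The constructions in \cite{p13} and \cite{cl15b} produce train track maps without periodic Nielsen paths. A parageometric outer automorphism has no such representative, so we must keep these paths and control where they end. We do this with products of three kinds of elementary substitution. One kind is that of Arnoux and Rauzy \cite{ar91}, and the other two are modelled on Rauzy induction \cite{r79}. This gives every list except $(-\frac32,-\frac12)$ in rank $3$, for which we give a separate example. No computer verification is needed.

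Some of our tools have precedents. Jullian \cite{j10} computes the index of a positive automorphism from the combinatorics of its words. Gheeraert and Leroy \cite{gl22} follow the extensions of left and right special words through a product of substitutions, and our ``slots'' serve a similar purpose. The proof of Theorem \ref{T:Inverse} counts ends of leaves in a system of isometries, which is the point of view of Coulbois and Hilion \cite{ch12,ch14}.

\section{Definitions and Background}\label{S:Dfs}

\topic{Train track representatives.}

We use the standard terminology of train track maps, directions, turns and gates from \cite{bh92}; see also \cite[Section 2]{p13}. All of our examples are defined on the rose whose petals are labelled by a basis $\cA$ of $F_r$. A \emph{word} is a possibly empty product of letters of $\cA$, with no inverses. An automorphism is \emph{positive} if it sends letters to words, and it then defines a train track map $g$ on the rose. A path is \emph{positive} if it runs along edges only in their positive direction. It may begin or end inside an edge.

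Suppose that the transition matrix of $g$ is \emph{Perron--Frobenius}, meaning that it has a strictly positive power. We then metrize the graph so that $g$ stretches legal paths uniformly by a factor $\lambda>1$, and we write $|\alpha|$ for the length of $\alpha$.

A \emph{periodic Nielsen path} (pNp) is a nontrivial tight path $\rho$ that is homotopic rel endpoints to $g^k(\rho)$ for some $k\geq1$. It is \emph{indivisible} (an ipNp) if it is not a concatenation of two pNps. We use the following standard facts; see \cite[Section 3]{bh92}.
\begin{itemize}
\item[(N1)] Every pNp is a concatenation of ipNps. Every ipNp has the form $\bar\alpha\beta$, where $\alpha$ and $\beta$ are nontrivial legal paths whose initial directions form a nondegenerate illegal turn, and $g^k(\alpha)=\gamma\alpha$, $g^k(\beta)=\gamma\beta$ for some $k\geq1$ and some path $\gamma$.
\item[(N2)] Every nontrivial periodic conjugacy class is represented by a closed concatenation of ipNps.
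\end{itemize}
An outer automorphism with no nontrivial periodic conjugacy class is \emph{atoroidal}. A fully irreducible outer automorphism is atoroidal if and only if it is nongeometric \cite[Theorem 4.1]{bh92}.

\topic{Ideal Whitehead graphs and index lists.}

Let $\phi$ be nongeometric and fully irreducible. The index list is unchanged by passing to a positive power, and it has the following descriptions. See \cite[Lemma 2.16 and Section 3]{hm11}, and also \cite{gjll} and \cite[Section 8]{cl15a}.
\begin{itemize}
\item[(I1)] Let $g$ be a train track representative of $\phi$. Two periodic points are in the same \emph{Nielsen class} if they are equal or joined by a pNp. For a Nielsen class $N$, consider the periodic directions at its points, and identify the initial directions of $\rho$ and $\bar\rho$ for each ipNp $\rho$. Let $k(N)$ be the number of resulting equivalence classes. The index list consists of the numbers $1-\frac{k(N)}2$ with $k(N)\geq3$.
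\item[(I2)] Replace $\phi$ by a rotationless power. The entries $1-\frac k2$ of the list correspond to the automorphisms $\Phi$ that represent $\phi$ and have $k\geq3$ attracting fixed points in $\partial F_r$, up to conjugation by inner automorphisms. These automorphisms are in bijection with the branch points $b$ of $T_+$. The pairing is given by an expanding homothety $H$ of $T_+$ that satisfies $H(wx)=\Phi(w)H(x)$ and fixes $b$ and every direction at $b$.
\item[(I3)] The \emph{ideal Whitehead graph} $\mathcal{IW}(\phi)$ has one connected component for each orbit of branch points $b$. Its vertices are the directions at $b$. Its edges are the turns at $b$ that are crossed by leaves of the expanding lamination, realized as lines in $T_+$.
\end{itemize}

\begin{lem}\label{L:Lower}
In (I1), let $d(x)$ be the number of periodic directions at $x$. Then
\[
k(N)\geq 1+\sum_{x\in N}\bigl(d(x)-1\bigr).
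\]
\end{lem}

\begin{proof}
Pass to a power of $g$ that fixes the points of $N$, their periodic directions, and the ipNps between them. Since $\phi$ is atoroidal, there is a lift to the universal cover whose fixed set projects bijectively onto $N$. Each fixed direction at a fixed point begins an invariant legal ray, which contains no other fixed point. Identified directions give asymptotic rays.

Choose one fixed point as a root. All the rays at the root point away from it, and so do at least $d(x)-1$ of the rays at any other fixed point $x$. Two asymptotic rays that point away from the root are nested. Hence no two of these directions are identified.
\end{proof}

\topic{Full irreducibility criterion.}

The \emph{local Whitehead graph} of $g$ at a vertex has the directions there as its vertices. Two directions are adjacent if some $g^k(e)$, with $e$ an edge, takes the turn that they form. We use Kapovich's version \cite[Proposition 4.4]{k14} of a criterion of Pfaff.

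\begin{crit}
Let $r\geq3$ and let $\phi\in Out(F_r)$ be atoroidal. If $\phi$ has a train track representative with Perron--Frobenius transition matrix and connected local Whitehead graphs, then $\phi$ is fully irreducible.
\end{crit}

\section{Construction and Verification}\label{S:Con}

\topic{The substitutions.}

Put $n=r-1\geq2$ and $\cA=X\sqcup\{h\}$, where $|X|=n$. Fix two partitions $\cQ$ and $\cP$ of $X$, into $s$ and $t$ nonempty \emph{blocks} respectively. Give each partition a cyclic order. Blocks of $\cQ$ and of $\cP$ are regarded as different objects even when they are equal as sets. We write $Q(x)$ and $P(x)$ for the blocks that contain $x$.

A \emph{state} is a choice of a first block in each partition. It turns the cyclic orders into linear orders $Q_1,\dots,Q_s$ and $P_1,\dots,P_t$. The terms ``first'', ``last'' and ``precedes'' always refer to the current state. A \emph{move} is one of the following positive automorphisms, together with a change of state. Letters that are not mentioned are fixed.
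\begin{itemize}
\item[$\mL$:] $x\mapsto hx$ for $x\in Q_s$. The order on $\cQ$ becomes $Q_s,Q_1,\dots,Q_{s-1}$.
\item[$\mR$:] $x\mapsto xh$ for $x\in P_t$. The order on $\cP$ becomes $P_t,P_1,\dots,P_{t-1}$.
\item[$\mT_z$:] $y\mapsto zy$ for all $y\in\cA\setminus\{z\}$, where $z\in X$. The state is unchanged. We call this move a \emph{twist}.
\end{itemize}

Next choose a set $Z\subset X$ of \emph{marked} letters. A block of $\cQ$ is marked if it contains a marked letter. We require the following.
\begin{itemize}
\item[(M)] Each block of $\cQ$ contains at most one marked letter. Either $Z=X$, or there are at least two unmarked letters and at least one unmarked block of $\cQ$.
\end{itemize}
The twist $\mT_z$ is \emph{permitted} in a state if $z$ is marked and $z\in Q_1$, or if $z$ and $Q_1$ are both unmarked. This does not depend on the order of $\cP$. By (M), some twist is permitted in every state, and each $\mT_z$ is permitted in some state.

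A \emph{round} consists of at least $s$ moves $\mL$ and at least $t$ moves $\mR$, followed by one permitted twist. Fix a base state. Choose a sequence of rounds that begins and ends in the base state and uses every twist in every state in which it is permitted. This is possible because $\mL$ and $\mR$ act transitively on states. If the moves are $\sigma_1,\dots,\sigma_m$ in order, put
\[
g=\sigma_m\circ\dots\circ\sigma_1 .
\]

Finally, let $\cG$ be the graph whose vertices are the blocks of $\cQ$ and $\cP$, with one edge for each marked letter $x$. This edge joins $P(x)$ to the cyclic predecessor of $Q(x)$. The graph $\cG$ is bipartite and each block of $\cQ$ has valence at most one, so $\cG$ is a forest. The \emph{weight} of a component is the sum of the cardinalities of its blocks.

\begin{prop}\label{P:Family}
The automorphism $g$ represents a parageometric fully irreducible element of $Out(F_r)$. Its index list has one entry for each component of $\cG$, and a component of weight $w$ gives the entry $-\frac w2$.
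\end{prop}

The rest of this section proves the proposition.

\topic{The local Whitehead graph.}

\begin{lem}\label{L:Basic}
The transition matrix of $g$ is strictly positive, and the local Whitehead graph is connected. If $\sigma_m=\mT_z$, then $g(y)$ begins with $z$ and ends with $h$ for every letter $y$.
\end{lem}

\begin{proof}
Each move sends each letter to a word containing that letter. A twist $\mT_{z'}$ puts $z'$ into every nonempty word, and all $n\geq2$ twists occur. The moves $\mL$ of the second round then put $h$ into the image of every letter. So the matrix is strictly positive.

After the first round, the image of every letter ends with $h$, and no move changes a final $h$. After the last move, every image begins with $z$.

For large $k$ we have $g^k(y)=\mT_z(w)$, where each letter occurs at least twice in $w$. So $g^k(y)$ contains $zy'$ and $y'z$ for every $y'\in\cA$, including $y'=z$. Thus $\bar z$ is adjacent to every positive direction and $z$ is adjacent to every negative direction.
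\end{proof}

It follows that there are two gates, formed by the positive and by the negative directions. Legal paths are positive paths and their reverses. Every periodic point, including the vertex, has exactly two periodic directions, one positive and one negative.

\topic{Finding the periodic Nielsen paths.}

In a given state, a block $B$ of either partition has $|B|+1$ \emph{slots}, which are disjoint sets of letters. They are the singletons $\{x\}$ with $x\in B$, and the \emph{outer slot}, which consists of $h$ and the letters of all later blocks of the same partition. We match the slots of $B$ in different states in the obvious way. Any two distinct letters lie in different slots of exactly one block of $\cQ$, namely the earliest block that contains one of them. The same holds for $\cP$. A nonempty word \emph{starts at} $Q\in\cQ$ if its first letter is in a slot of $Q$. It \emph{ends at} $P\in\cP$ if its last letter is in a slot of $P$.

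For a move $\sigma$ applied in a given state, define
\[
u_Q(\sigma)=\begin{cases}h&\text{if $\sigma=\mL$ and $Q$ is last,}\\ z&\text{if }\sigma=\mT_z,\\ 1&\text{otherwise,}\end{cases}
\qquad\qquad
v_P(\sigma)=\begin{cases}h&\text{if $\sigma=\mR$ and $P$ is last,}\\ 1&\text{otherwise.}\end{cases}
\]
Extend these definitions to sequences of moves by
\[
u_Q(\sigma'\circ\sigma)=\sigma'(u_Q(\sigma))\,u_Q(\sigma'),\qquad
v_P(\sigma'\circ\sigma)=v_P(\sigma')\,\sigma'(v_P(\sigma)).
\]
Then the operations $w\mapsto u_Q(\sigma)^{-1}\sigma(w)$ and $w\mapsto\sigma(w)v_P(\sigma)^{-1}$ are compatible with composition. The words $u_Q(g)$ and $v_P(g)$ are nonempty.

\begin{lem}\label{L:Slots}
Let $\sigma$ be a move. If a finite or infinite word $w\neq u_Q(\sigma)$ starts at $Q$, then $u_Q(\sigma)^{-1}\sigma(w)$ is a word that starts at $Q$ in the new state, in the same slot. If $w\neq v_P(\sigma)$ ends at $P$, then $\sigma(w)v_P(\sigma)^{-1}$ is a word that ends at $P$ in the new state, in the same slot.
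\end{lem}

\begin{proof}
The move $\mR$ preserves first letters, and so does $w\mapsto z^{-1}\mT_z(w)$ when $w\neq z$. Neither changes the order of $\cQ$.

Now let $\sigma=\mL$. If $Q$ is not last, the only first letters that change are those of $Q_s$. They leave the outer slot of $Q$ and are replaced by $h$, which stays in it. If $Q$ is last, a word $xw'$ with $x\in Q$ goes to $x\sigma(w')$, and a word $hw'$ goes to $\sigma(w')$. The first letter of $\sigma(w')$ is not in $Q$. Since $Q$ is now first, that letter is in the outer slot.

For $P$, the moves $\mL$ and $\mT_z$ preserve last letters and the order of $\cP$, and the argument for $\mR$ is the mirror image of the one for $\mL$.
\end{proof}

In particular, we have the following in the base state.
\begin{itemize}
\item[($*$)] If two infinite words start in different slots of $Q$, then the maximal common prefix of their images under $g^k$ is $u_Q(g^k)$.
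\end{itemize}
The mirror statement holds for $\cP$.

For a word $w$, let $\nu(w)$ be the number of its letters that belong to $X$. The next lemma will keep the Nielsen paths of different blocks apart.

\begin{lem}\label{L:Apart}
Let $Q,Q'\in\cQ$ and let $c$ be a word. Suppose that, in the base state,
\begin{itemize}
\item[(S)] either $c$ starts at $Q$, or $c$ is empty and $Q$ strictly precedes $Q'$.
\end{itemize}
Then $g^k(c)\,u_{Q'}(g^k)\neq u_Q(g^k)\,c$ for all $k\geq1$. The mirror statement holds for $\cP$.
\end{lem}

\begin{proof}
Suppose that equality holds. Go through the moves of $g^k$, replacing $c$ at each move $\sigma$ by $u_Q(\sigma)^{-1}\sigma(c)u_{Q'}(\sigma)$. We then return to the original word.

We first check that (S) holds at all times. If $c$ is nonempty and $c\neq u_Q(\sigma)$, use Lemma \ref{L:Slots}. If $\sigma=\mT_z$ and $c=z$, then $c$ is unchanged. If $\sigma=\mL$, $Q$ is last and $c=h$, then $c$ is unchanged when $Q'=Q$; otherwise $c$ becomes empty and $Q$ becomes first. If $c$ is empty, then $Q$ is not last. In this case $c$ becomes $h$ if $\sigma=\mL$ and $Q'$ is last, and otherwise it stays empty with $Q$ still preceding $Q'$.

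No move lowers the number of occurrences in $c$ of any letter of $X$, and a twist $\mT_z$ raises $\nu(c)$ by the number of letters of $c$ other than $z$. By periodicity, $c$ is a power of $z$ at each twist $\mT_z$. Some twist $\mT_z$ takes place while $Q'$ is first, and $c$ is then nonempty by (S). So $c$ contains $z$ at all times. This is impossible at a twist $\mT_{z'}$ with $z'\neq z$.

For $\cP$, use $c\mapsto v_{P'}(\sigma)\sigma(c)v_P(\sigma)^{-1}$ and interchange $\mL$ and $\mR$. A twist again inserts one $z$ for each letter other than $z$, and it preserves the last letter. So the same proof applies.
\end{proof}

A \emph{leg} of $Q$ is a nontrivial positive path $\alpha$ from the vertex that starts at $Q$ in the base state and satisfies $g^k(\alpha)=u_Q(g^k)\alpha$ for some $k\geq1$. Its \emph{tip} is its terminal point. Similarly, a leg of $P$ is a nontrivial positive path $\beta$ to the vertex that ends at $P$ and satisfies $g^k(\beta)=\beta v_P(g^k)$ for some $k\geq1$. Its tip is its initial point. These equations persist when $k$ is replaced by a multiple, so we always take one $k$ for all legs under discussion. Since $u_Q(g^k)=g^{k-1}(u)\cdots g(u)\,u$ with $u=u_Q(g)$, the legs of $Q$ have length $|u_Q(g)|/(\lambda-1)$. Likewise the legs of $P$ have length $|v_P(g)|/(\lambda-1)$.

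\begin{lem}\label{L:Legs}
\leavevmode
\begin{enumerate}
\item Each block $B$ has exactly $|B|+1$ legs, one for each slot.
\item The $\sum_{Q\in\cQ}(|Q|+1)$ legs of the blocks of $\cQ$ have pairwise distinct tips. The same holds for $\cP$.
\item The ipNps of $g$ are exactly the paths formed by two distinct legs of one block.
\end{enumerate}
\end{lem}

\begin{proof}
We treat $\cQ$, the case of $\cP$ being the mirror image.

(1) There are finitely many positive paths from the vertex that have length $|u_Q(g)|/(\lambda-1)$ and start in a given slot of $Q$. Applying Lemma \ref{L:Slots} to infinite extensions of these paths shows that $\alpha\mapsto u_Q(g)^{-1}g(\alpha)$ maps this finite set to itself. A periodic element is a leg.

Suppose that two different legs start in the same slot. Write them as $c\alpha_1$ and $c\alpha_2$, where $c$ is a word and $\alpha_1,\alpha_2$ have distinct first letters. These letters lie in different slots of some block $Q'$. If $c$ is empty, both lie in the outer slot of $Q$, so $Q$ strictly precedes $Q'$. Thus (S) holds. The maximal common initial path of the $g^k$-images is $u_Q(g^k)c$ by the definition of a leg, and it is $g^k(c)u_{Q'}(g^k)$ by ($*$). This contradicts Lemma \ref{L:Apart}.

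(2) Let $\alpha$ and $\alpha'$ be legs of $Q$ and $Q'$ with the same tip, and assume $|\alpha|\geq|\alpha'|$. They share a nontrivial terminal segment. This is clear if the tip is inside an edge, and if the tip is the vertex then both end with $h$ by Lemma \ref{L:Basic}. The image of this segment under a high power of $g^k$ has both $\alpha$ and $\alpha'$ as terminal segments. Hence $\alpha=c\alpha'$ for a word $c$. Applying $g^k$ gives $u_Q(g^k)c=g^k(c)u_{Q'}(g^k)$. By Lemma \ref{L:Apart}, $c$ is empty. By the same lemma, neither of $Q,Q'$ strictly precedes the other. So $Q=Q'$ and $\alpha=\alpha'$.

(3) Two distinct legs of a block form a pNp with only one illegal turn, and such a path is indivisible. Conversely, let $\bar\alpha\beta$ be an ipNp as in (N1). Then $\alpha$ and $\beta$ are both positive or both negative. In the positive case they start in different slots of some block $Q$. Then $\gamma=u_Q(g^k)$ by ($*$), so $\alpha$ and $\beta$ are legs of $Q$. In the negative case $\bar\alpha$ and $\bar\beta$ are legs of a block of $\cP$.
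\end{proof}

\topic{Computing the index list.}

It remains to decide when a tip for $\cQ$ is also a tip for $\cP$.

\begin{lem}\label{L:Join}
Blocks $Q\in\cQ$ and $P\in\cP$ have exactly one tip in common if they are adjacent in $\cG$, and they have none otherwise.
\end{lem}

\begin{proof}
If a leg $\alpha$ of $Q$ and a leg $\beta$ of $P$ have the same tip, then $\pi=\alpha\beta$ is a word that starts at $Q$, ends at $P$, and satisfies
\begin{equation}\label{E:Join}
g^k(\pi)=u_Q(g^k)\,\pi\,v_P(g^k)
\end{equation}
for some $k\geq1$. Conversely, such a word has length $(|u_Q(g)|+|v_P(g)|)/(\lambda-1)$, and cutting it at length $|u_Q(g)|/(\lambda-1)$ gives two legs. So we must find all such words.

Go through the moves of $g^k$, replacing $\pi$ at each move $\sigma$ by $u_Q(\sigma)^{-1}\sigma(\pi)v_P(\sigma)^{-1}$. Equation \eqref{E:Join} says that we return to the original word. If $\pi$ ever became empty, it would from then on be the inverse of a word and could not return. For each move at most one of $u_Q(\sigma)$ and $v_P(\sigma)$ is nonempty. So Lemma \ref{L:Slots} shows that $\pi$ is at all times a nonempty word that starts at $Q$ and ends at $P$.

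\emph{Step 1: $\pi$ contains exactly one letter of $X$.} The moves $\mL$ and $\mR$ only insert and delete copies of $h$, and they delete only at the two ends. A twist $\mT_z$ changes the number of occurrences of $z$ by
\begin{equation}\label{E:Change}
\#\{\text{letters of $\pi$ other than $z$}\}-1,
\end{equation}
and does not change the number of occurrences of any other letter.

Suppose that $\nu(\pi)\geq2$ at the start of a round, and consider two successive $X$-letters of $\pi$. During the round, some move $\mR$ inserts an $h$ after the first, and some move $\mL$ inserts an $h$ before the second. So the twist that ends the round increases $\nu(\pi)$. The same then happens in every later round, which contradicts periodicity. Hence $\nu(\pi)\leq1$ at all times.

The value of $\nu(\pi)$ cannot fall from $1$ to $0$, since by \eqref{E:Change} that would leave $\pi$ empty. So $\nu(\pi)$ is constant. If it were $0$, then $\pi$ would equal $h$ before and after every twist, although every round deletes at least one $h$ and inserts none. Therefore $\pi=h^axh^b$ for a fixed letter $x\in X$.

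The quantity \eqref{E:Change} vanishes at every twist. So at a twist $\mT_z$ we have
\begin{equation}\label{E:ab}
a+b=1\ \text{ if } z=x,\qquad a=b=0\ \text{ if } z\neq x.
\end{equation}
In each of these cases the twist leaves $\pi$ unchanged.

\emph{Step 2: $P=P(x)$ and $b=0$.} Some twist $\mT_z$ with $z\neq x$ takes place while $P$ is last. At that time $\pi=x$. Since $\pi$ ends at $P$, we get $x\in P$. It follows that no move changes $b$, so $b=0$ at all times.

\emph{Step 3: $x$ is marked and $Q$ is the cyclic predecessor of $Q(x)$.} The exponent $a$ rises by one when $\mL$ moves $Q(x)$ to the front, and falls by one when $\mL$ moves $Q$ to the front. It takes both values $0$ and $1$ by \eqref{E:ab}, so $Q\neq Q(x)$. Put $\epsilon=1$ when $Q(x)$ precedes $Q$, and $\epsilon=0$ otherwise. Then $\epsilon$ changes in the same way as $a$. When $a=0$, the word $x$ starts at $Q$, so $\epsilon=0$. Thus $a=\epsilon$ at all times, and \eqref{E:ab} becomes the following condition.
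\begin{itemize}
\item[($\dagger$)] Whenever $\mT_z$ is permitted, $Q(x)$ precedes $Q$ if and only if $z=x$.
\end{itemize}
If $x$ were unmarked, then by (M) a second unmarked letter would have its twist permitted in the same states as $\mT_x$. This contradicts ($\dagger$), so $x$ is marked. Suppose that the cyclic predecessor of $Q(x)$ is a block $Q'\neq Q$. When $Q'$ is first, $Q(x)$ precedes $Q$, and some twist other than $\mT_x$ is permitted. This also contradicts ($\dagger$).

So $Q$ and $P$ are joined in $\cG$ by the edge belonging to $x$, and $\pi=h^\epsilon x$ is determined by that edge.

Conversely, let $x$ be marked, let $Q$ be the cyclic predecessor of $Q(x)$, and let $P=P(x)$. Condition (M) gives $s\geq2$, so $Q\neq Q(x)$. Now $Q(x)$ precedes $Q$ exactly when $Q(x)$ is first, so ($\dagger$) holds. The word $h^\epsilon x$ starts at $Q$ and ends at $P$. By the computations above, each move takes it to the word $h^\epsilon x$ of the new state. Hence it satisfies \eqref{E:Join} with $k=1$.
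\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Family}]
For each block $B$, form an abstract star whose $|B|+1$ edges are copies of the legs of $B$. Glue these stars together along tips that are the same point of the rose, and call the result $Y$. By Lemmas \ref{L:Legs}(2) and \ref{L:Join}, each tip belongs to at most two stars, and the pattern of gluing is the forest $\cG$. So $Y$ is a forest. By Lemma \ref{L:Legs}(3), a closed concatenation of ipNps lifts to a closed path in $Y$, and is therefore null-homotopic. By (N2), $g$ is atoroidal. By Lemma \ref{L:Basic} and the full irreducibility criterion, it is fully irreducible.

Consider a component of $\cG$ with $p$ blocks and weight $w$. The tips of its blocks form a Nielsen class $N$ with $(w+p)-(p-1)=w+1$ points, and hence with $2(w+1)$ periodic directions. The ipNps of a block $Q$ identify the $|Q|+1$ negative directions at its tips with one another. The ipNps of a block $P$ do the same for the $|P|+1$ positive directions at its tips. These sets of directions are disjoint by Lemma \ref{L:Legs}(2). Therefore
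\[
k(N)=2(w+1)-w=w+2,
\]
which gives the entry $-\frac w2$. Every other Nielsen class is a single point with two periodic directions, and gives no entry.

The weights add up to $2n$, so the index sum is $-n=1-r$. Thus $g$ is parageometric.
\end{proof}

\begin{ex}
Let $r=4$ and $X=\{x,y,z\}$. Let $\cQ$ have blocks $\{x,y\}$ and $\{z\}$, let $\cP=\{X\}$, and mark $z$. Starting with $\{z\}$ first, apply in order
\[
\mL^3,\ \mR,\ \mT_x,\quad \mL^2,\ \mR,\ \mT_y,\quad \mL^3,\ \mR,\ \mT_z .
\]
The only edge of $\cG$ joins $\{x,y\}$ to $X$, and the corresponding word $\pi$ is $hz$. The weights are $5$ and $1$, so the index list is $(-\frac52,-\frac12)$.
\end{ex}

\section{Main Theorem}

\begin{mainthm}
Let $r\geq 3$. Every list of negative multiples of $\frac12$ with sum $1-r$ is the index list of a parageometric fully irreducible $\phi\in Out(F_r)$. Moreover, $\phi$ can be chosen to be represented by a positive automorphism.
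\end{mainthm}

\begin{proof}
Write the list as $(-\frac{w_1}2,\dots,-\frac{w_\ell}2)$, where $w_1\geq\dots\geq w_\ell\geq1$ and $\sum w_j=2n$, with $n=r-1$. In every case but the last, we choose $\cQ$, $\cP$ and $Z$ satisfying (M) so that the components of $\cG$ have weights $w_1,\dots,w_\ell$. Proposition \ref{P:Family} then applies.

\medskip\noindent INDEX LIST $(1-r)$:

Let $\cQ$ consist of singletons, let $\cP=\{X\}$, and let $Z=X$. Every block of $\cQ$ is adjacent to $X$, so $\cG$ is connected.

\medskip\noindent INDEX LISTS WITH AT LEAST TWO ENTRIES:

Put $D=w_2-w_3+w_4-\cdots\pm w_\ell$. Then $0\leq D\leq w_2\leq w_1$, and $D\equiv w_1\pmod 2$ because $\sum w_j$ is even. So $p=\frac12(w_1+D)\geq1$ and $q=\frac12(w_1-D)\geq0$ are integers. They satisfy $p+q=w_1$ and
\[
q+w_2+w_4+\cdots=n=p+w_3+w_5+\cdots .
\]
Let $\cP$ have blocks of sizes $p,w_3,w_5,\dots$. Let $\cQ$ have blocks of sizes $w_2,w_4,\dots$, together with a block of size $q$ if $q>0$.

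If $q=0$, take $Z=\emptyset$. Then $\cG$ has no edges, and its weights are the required ones.

If $q>0$ and $r\geq4$, choose the partitions so that the blocks of sizes $p$ and $w_2$ share a letter $x$. Order $\cQ$ so that the block of size $q$ is the cyclic predecessor of $Q(x)$, and take $Z=\{x\}$. Condition (M) holds because $n\geq3$. The only edge of $\cG$ joins the blocks of sizes $p$ and $q$, giving a component of weight $w_1$.

This leaves $r=3$ with $q>0$, where $(w_j)$ is $(2,1,1)$ or $(3,1)$.

\medskip\noindent INDEX LIST $(-1,-\frac12,-\frac12)$ IN RANK $3$:

Let $\cQ$ consist of two singletons, let $\cP=\{X\}$, and let $Z=\emptyset$.

\medskip\noindent INDEX LIST $(-\frac32,-\frac12)$ IN RANK $3$:

We use the map on the rose given by
\[
g=\begin{cases}a\mapsto cb\\ b\mapsto ba\\ c\mapsto cbbac.\end{cases}
\]
Since $g(c)=g(ab)\,c$, the image of $g$ contains $c$, hence $b$, hence $a$. So $g$ is an automorphism. Its transition matrix is Perron--Frobenius and is also its action on homology. The characteristic polynomial $x^3-3x^2+1$ is irreducible and has a root greater than $1$, so no eigenvalue is a root of unity.

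If a power of $g$ preserved a proper nontrivial free factor up to conjugacy, then a power of the matrix would preserve a rational line or plane. It would then have the eigenvalue $\pm1$. So $g$ is fully irreducible. A compact surface with fundamental group $F_3$ has a boundary curve that is nonzero in rational homology, so a geometric outer automorphism has a power with eigenvalue $1$. Hence $g$ is nongeometric.

The vertex has five periodic directions, namely $b,c,\bar a,\bar b,\bar c$. To find the second singularity, put $\gamma=cbbacb$ and compute
\[
g(abac)=\gamma\cdot cbbac,\qquad g(cbba)=\gamma\cdot abacb .
\]
Let $S=|a|+|b|+|c|$. Then $\lambda S=2|a|+4|b|+3|c|=|\gamma|+S$. Let $\alpha$ and $\beta$ be the initial segments of length $S$ of $abac$ and $cbba$ respectively. We obtain $g(\alpha)=\gamma\beta$ and $g(\beta)=\gamma\alpha$, so $\bar\alpha\beta$ is a pNp.

Comparing $g(c)$ with $g(a)$ gives $|c|>|a|$, and comparing $g(a)$ with $g(b)$ then gives $|a|>|b|$. So $\alpha$ ends at an interior point $x$ of $c$, at distance $|c|-|a|$ along that edge. Likewise $\beta$ ends at an interior point $y$ of $a$, at distance $|a|-|b|$.

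If the vertex were in the Nielsen class of $x$ and $y$, Lemma \ref{L:Lower} would give $k(N)\geq1+4+1+1=7$. This contradicts $i(\phi)\geq-2$. So there are two distinct classes, and Lemma \ref{L:Lower} gives $k(N)\geq5$ for one and $k(N)\geq3$ for the other. By \eqref{E:Ineq}, both bounds are equalities and there are no further entries. The index list is $(-\frac32,-\frac12)$, and $g$ is parageometric.
\end{proof}

\section{The Index List of the Inverse}

We prove a sharper form of Theorem \ref{T:Inverse}, stated in terms of the ideal Whitehead graph. The proof uses three known results.

\begin{itemize}
\item[(K1)] Fix a basis $\cA$. A geometric $F_r$-tree $T$ is the tree associated with the system of partial isometries that $\cA$ induces on some finite subtree $K\subset T$. Every segment of $T$ is then covered by finitely many translates of $K$. For each $x\in T$, the set $\{w\in F_r: x\in wK\}$ is the vertex set of a subtree of the Cayley tree \cite[Sections I and II]{gl95}.
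\item[(K2)] The expanding lamination is quasiperiodic: given a leaf segment, every sufficiently long leaf segment contains a translate of it \cite{bfh97}.
\item[(K3)] Let $\Psi\in Aut(F_r)$ have no nontrivial periodic element. There is $q\geq1$ such that, for every $w\neq1$, the sequence $\Psi^{qm}(w)$ converges as $m\to\infty$ to an attracting fixed point of $\Psi^q$ in $\partial F_r$. Convergence is proved in \cite{ll08}. The limit is attracting or repelling by \cite[Proposition I.1]{gjll}, and the limit of a forward orbit in $F_r$ is not repelling.
\end{itemize}

\begin{thm}\label{T:Edges}
Let $\phi$ be parageometric, and let the components of $\mathcal{IW}(\phi)$ have $e_1,\dots,e_\ell$ edges. For each $j$ with $e_j\geq3$, the index list of $\phi^{-1}$ has an entry that is at most $1-\frac{e_j}2$, and these entries can be chosen at different places in the list.
\end{thm}

\begin{proof}
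Pass to a power so that $\phi$ and $\phi^{-1}$ are rotationless. Let $b$ be a branch point of $T_+$, and let $\Phi$ and $H$ be as in (I2). Take $q$ from (K3) for $\Psi=\Phi^{-1}$. We will assign distinct attracting fixed points of $\Phi^{-q}$ to the edges of the component of $\mathcal{IW}(\phi)$ at $b$.

Let $K$ be as in (K1), and put $L=\{w\in F_r: b\in wK\}$. Let $V\subset K$ be the finite set of all endpoints and branch points of $K$ and of the subtrees $K\cap yK$ with $y\in\cA^{\pm1}$. A subtree that is a single point is included in $V$. Call $w\in L$ \emph{regular} if $w^{-1}b\notin V$. Since the action is free, all but finitely many elements of $L$ are regular.

If $w$ is regular, then near $b$ the tree $wK$ is an arc with $b$ in its interior. It therefore determines a turn $\tau(w)$ at $b$. Suppose that $w$ and $wy$ are both regular elements of $L$. Then $w^{-1}b$ lies in $K\cap yK$ but not in $V$, so $K\cap yK$ contains a neighborhood of $w^{-1}b$ in $K$. Hence
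\begin{equation}\label{E:Const}
\tau(wy)=\tau(w).
\end{equation}

Choose a nondegenerate leaf segment $I=[b,b']$ so short that $I\subset H(I)$ and $I\subset w_0K$ for some $w_0\in F_r$. Let $\tau$ be a turn at $b$ that is crossed by a leaf. By (K2), the leaf segment $H^k(I)$ crosses a translate of $\tau$ when $k$ is large. Since $H$ fixes $\tau$, applying $H^{-k}$ shows that $I$ itself crosses a translate of $\tau$. So $wI$ crosses $\tau$ for some $w\in F_r$. We have $w\neq1$ because $b$ is an endpoint of $I$.

Now apply $H^{-qm}$. Since $H^{-qm}(I)\subset I$, the segment $\Phi^{-qm}(w)I$ crosses $\tau$. Put $w_m=\Phi^{-qm}(w)\,w_0$. Then $w_m\in L$, and the tree $w_mK$ contains the turn $\tau$. By (K3), $w_m$ converges to an attracting fixed point $\xi_\tau$ of $\Phi^{-q}$. For large $m$, the element $w_m$ is regular and $\tau(w_m)=\tau$.

Suppose that $\xi_\tau=\xi_{\tau'}$, and let $w'_m$ be the sequence constructed for $\tau'$. The geodesic from $w_m$ to $w'_m$ in the Cayley tree lies in $L$ by (K1). For large $m$ it avoids any given finite set, so all its vertices are regular. Then \eqref{E:Const} gives $\tau=\tau'$.

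Thus $\Phi^{-q}$ has at least as many attracting fixed points as the component at $b$ has edges. Choose one $q$ that works for representatives of all the orbits of branch points. Suppose that two of the resulting automorphisms $\Phi^{-q}$ are conjugate by an inner automorphism. Then the homotheties $H^q$ are conjugate by an element of $F_r$, so their unique fixed points lie in the same orbit. Different components therefore give different classes of automorphisms, and (I2) applied to $\phi^{-q}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Inverse}]
The component for the entry $i_j$ is connected and has $2-2i_j$ vertices. So $e_j\geq1-2i_j$. If $i_j\leq-1$, this gives $e_j\geq3$ and $1-\frac{e_j}2\leq i_j+\frac12$, and the first assertion follows from Theorem \ref{T:Edges}.

If the list of $\phi$ is $(1-r)$, then the list of $\phi^{-1}$ has an entry that is at most $\frac32-r$. By \cite{g05,hm07} we also have $i(\phi^{-1})\geq\frac32-r$. So that entry equals $\frac32-r$, and it is the only one.
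\end{proof}

The same count restricts the ideal Whitehead graphs of parageometrics.

\begin{cor}
If $\phi$ is parageometric and $\mathcal{IW}(\phi)$ has $\ell$ components, then its first Betti number is at most $\ell-1$. In particular, if $\mathcal{IW}(\phi)$ is connected, then it is a tree.
\end{cor}

\begin{proof}
Let $\beta$ be the first Betti number. Each $e_j$ is at least $2$, and the components with $e_j=2$ contribute nothing to the sum below. So Theorem \ref{T:Edges} and \cite{g05,hm07} give
\[
\tfrac32-r\leq i(\phi^{-1})\leq\sum_{j=1}^\ell\Bigl(1-\frac{e_j}2\Bigr)=1-r+\frac{\ell-\beta}2 .\qedhere
\]
\end{proof}

\end{document}
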